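# Size and lifetime of supercritical random branching trees: universal bounds and exact crossover functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study finite trees in the supercritical phase of a branching process with branching probability $q_k$. The tree-size distribution factorizes as $p(s)=\omega_*y_*^{-s}\hat p(s)$, where $\hat p$ belongs to a critical tree. For every $q_k$ that is nonincreasing in $k\ge1$, we prove that $\hat p(s)$ is nonincreasing. We then determine it, up to absolute constants in amplitude and argument, as the sum of a one-hub term and a hub-free term. No moment or tail condition is needed. For $q_k\propto k^{-\gamma}$ we obtain a single formula, $\hat p(s)\sim(u_s/s)F_\gamma((1-\omega_*)/u_s)$, with explicit $u_s$ and $F_\gamma$. It is asymptotically exact, uniformly over the supercritical phase and locally uniformly in $\gamma>1$, including across $\gamma=2$ and $\gamma=3$. Finally, for every branching probability with $q_0q_1>0$, the lifetime distribution is given by one quadrature, up to an explicit bounded shift of time.

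## I. Introduction

A random branching tree grows from a root, with each node independently producing $k$ offspring with probability $q_k$. Such trees describe avalanches, outbreaks and aftershock sequences, where $q_k$ often has a power-law tail $k^{-\gamma}$ [1,2]. When the mean branching number $C=\sum_kkq_k$ exceeds one, a tree may grow forever, but some trees still die out.

Lee, Kim, Kahng and Kim [3] studied these finite trees for a pure power law with $\gamma>2$. From the singularities of the generating function they inferred that, for $2<\gamma<3$, the size distribution crosses over from $s^{-\gamma/(\gamma-1)}$ to $s^{-3/2}e^{-s/s_c}$ at $s_c\propto(C-1)^{-(\gamma-1)/(\gamma-2)}$. They found a corresponding crossover of the lifetime at $t_c\propto(C-1)^{-1}$. These are scaling relations for one family of laws, and they leave the amplitudes and crossover functions open.

Rigorous local results have since been obtained under regularity assumptions. The closest is that of Kortchemski and Marzouk [4], whose local limit theorems cover the relevant deviations for a fixed law in a stable domain of index in $(1,2]$. For fixed $\gamma>2$, sharp size asymptotics can be extracted from their work. Other results treat stable, subexponential or Cauchy-type tails [5–8]. Two-sided density bounds for the analogous Lévy processes are known under scaling conditions on the jumps [9]. For the lifetime, the standard results assume regular variation [10] or moment conditions [11–13].

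Here we replace all tail assumptions by monotonicity of $q_k$ for the size, and remove them entirely for the lifetime. The starting point is an identity showing that a nonincreasing $q_k$ produces a nonincreasing size distribution, Eq. (10). Results of this kind were known under complete monotonicity [14] or total positivity [15]. The identity leads to two-sided bounds on individual size probabilities with absolute constants, Eq. (23). It also leads to a sharp crossover formula that stays valid while $\gamma$, $C$ and $s$ vary together, Eq. (30). The lifetime is treated in Eqs. (34) and (36). To our knowledge, Eqs. (10), (23) and (34), and the uniformity in Eq. (30), are new. The separation into a large jump and a truncated exponential moment follows Fuk and Nagaev [16]. Bounds up to constant dilation, for tails of sums, appear in Ref. [17].

## II. Tree-size distribution

Throughout this section we assume

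$$q_0>0,\qquad q_2>0,\qquad q_1\ge q_2\ge q_3\ge\cdots .\tag{1}$$

The scale-free tree is the case

$$q_k=ak^{-\gamma}\quad(k\ge1),\qquad q_0=1-a\zeta(\gamma)>0,\qquad\gamma>1.\tag{2}$$

For $\gamma>2$ this is the model of Ref. [3], with $C=a\zeta(\gamma-1)$. For $\gamma\le2$ it has $C=\infty$. We write $f\sim g$ only when $f/g\to1$. The letters $K$ and $c$ denote positive absolute constants.

### A. Generating function method

Let $S$ be the number of nodes and $p(s)=\Pr(S=s)$. The generating functions $\mathcal Q(\omega)=\sum_kq_k\omega^k$ and $\mathcal P(y)=\sum_{s<\infty}p(s)y^s$ satisfy

$$\mathcal P(y)=y\,\mathcal Q(\mathcal P(y)).\tag{3}$$

Explore the nodes one at a time, and let $\xi_1,\xi_2,\dots$ be their independent offspring numbers. The number of waiting nodes is $Z_0=1$, $Z_i=Z_{i-1}+\xi_i-1$, and $S$ is the first zero of $Z$. The Otter–Dwass formula [18] states that

$$p(s)=s^{-1}\Pr(\xi_1+\dots+\xi_s=s-1).\tag{4}$$

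It follows from cyclic shifts, so it remains true when both sides are restricted by a condition on the largest offspring number.

For $1<C\le\infty$, the equation $\omega\mathcal Q'(\omega)=\mathcal Q(\omega)$ has a unique root $\omega_*\in(0,1)$. Put $y_*=\omega_*/\mathcal Q(\omega_*)$. The tilted law $\hat q_k=q_k\omega_*^k/\mathcal Q(\omega_*)$ has mean one and again satisfies (1). A tree with $s$ nodes has $s-1$ edges, which gives the classical relation [19]

$$p(s)=\omega_*\,y_*^{-s}\,\hat p(s).\tag{5}$$

Hats always refer to the tilted law.

Define $\psi(u)=\mathcal Q(1-u)-(1-u)$, so that $\psi(0)=0$ and $\psi(1)=q_0$. When $C\le1$, the derivative $\psi'$ is nonnegative, increasing and concave. Hence

$$\psi(u)/u\ \text{ is nondecreasing},\qquad\psi(u)/u^2\ \text{ is nonincreasing}.\tag{6}$$

In this case Eq. (3) says, for $0\le u<1$, that

$$\mathcal P(y)=1-u\quad\Longleftrightarrow\quad 1/y=1+\psi(u)/(1-u).\tag{7}$$

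### B. Monotonicity

By (1), each $\xi_i$ can be drawn in two stages. First draw a type: type $0$ with probability $q_0$, or type $J\ge1$ with probability $J(q_J-q_{J+1})$. Type $0$ gives $\xi_i=0$, and type $J$ gives $\xi_i$ uniform on $\{1,\dots,J\}$.

Fix the types of $\xi_1,\dots,\xi_{s+1}$. Let $U_i(\omega)$ be the conditional generating function of $\xi_i$, and let $b_i$ be twice its conditional mean. Then

$$\omega(1-U_i)=(1-\omega)(b_iU_i-\omega U_i').\tag{8}$$

For type $0$ both sides vanish. For type $J$ we have $b_iU_i-\omega U_i'=J^{-1}\sum_{k=1}^J(J+1-k)\omega^k$, and multiplication by $1-\omega$ gives (8).

Let $f$ be the conditional distribution of $\xi_1+\dots+\xi_{s+1}$, let $f_i$ be that of the sum without $\xi_i$, and put $b=\sum_ib_i$. Multiply (8) by $\prod_{j\ne i}U_j$, sum over $i$, and take the coefficient of $\omega^s$:

$$\sum_{i=1}^{s+1}f_i(s-1)-(s+1)f(s-1)=(b-s)f(s)-(b-s+1)f(s-1).$$

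Equivalently,

$$\sum_{i=1}^{s+1}f_i(s-1)-sf(s)=(b-2s)\,[f(s)-f(s-1)].\tag{9}$$

As a convolution of uniform distributions, $f$ is log-concave and symmetric about $b/2$. Thus $f(s)\ge f(s-1)$ when $b\ge2s$, and $f(s)\le f(s-1)$ when $b\le2s-1$. In both cases the right side of (9) is nonnegative. By (4), the left side averages over the types to $s(s+1)[p(s)-p(s+1)]$. We conclude that every law satisfying (1) has

$$\boxed{p(s+1)\le p(s)\quad\text{for all }s\ge1.}\tag{10}$$

Applied to $\hat q$, this shows that $y_*^sp(s)$ is nonincreasing throughout the supercritical phase.

### C. Bounds for a general branching probability

In this subsection $C\le1$. The supercritical case follows by applying the result to $\hat q$.

For an integer $L\ge2$, define

$$n=n_L=\frac1{\psi(1/L)},\qquad R(\omega)=\sum_{k\le L}q_k\omega^{k-1},\qquad\rho=\rho_L=\min_{\omega>0}R(\omega).\tag{11}$$

Thus $1/\rho_L$ is the singularity of the size generating function when nodes with more than $L$ offspring, which we call hubs, are forbidden. By (6), $n\ge L/q_0\ge L$.

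**Drift and variance.** Put $\bar q=\sum_{k>L}q_k$ and

$$\delta=\sum_{k\le L}(1-k)q_k=1-C+\sum_{k>L}(k-1)q_k,\qquad V=\sum_{k\le L}\binom k2q_k .$$

With $u=1/L$, we have $\psi(u)=(1-C)u+\sum_kq_kg_k$, where $g_k=(1-u)^k-1+ku$.

For $2\le k\le L$, Taylor's formula places $g_k/[\binom k2u^2]$ in $[1/e,1]$. For $k>L$, the ratio $g_k/[(k-1)u]$ is the average of $1-(1-u)^j$ over $1\le j<k$. It is therefore at most $1$ and at least its value at $k=L+1$, which is $(1-u)^{L+1}+u\ge1/e$. Hence

$$\frac1n\le\frac\delta L+\frac V{L^2}\le\frac en,\qquad\bar q\le\frac\delta L\le\frac en .\tag{12}$$

Also $\bar q\le1/3$, by Markov's inequality. We call the scale $L$ *diffusive* if $n\delta<L/2$, and *ballistic* otherwise.

**The truncated generating function.** The function $R$ is convex and unbounded, with $R(1)=1-\bar q$ and $R'(1)=-\delta$. So its minimizer $\omega_L$ and the largest root $w$ of $R(w)=1$ satisfy $1\le\omega_L\le w$. We will use the expansion

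$$(1+x)[1-R(1+x)]=\bar q+(\bar q+\delta)x-\sum_{j\ge2}c_jx^j,\qquad c_j\ge0,\quad c_2=V.\tag{13}$$

At a diffusive scale, (12) gives $V>L\delta$. Setting $x=w-1$ in (13) gives $Vx^2\le\delta/L+2\delta x$, so $(Lx)^2\le1+2Lx$ and $Lx<3$. Jensen's inequality gives $\rho\ge(1-\bar q)\,w^{-\delta/(1-\bar q)}$, and so $\rho^n\ge e^{-5}w^{-5L}$ by (12). Therefore

$$w^L\le e^3\quad\text{and}\quad\rho^n\ge e^{-20}\qquad\text{at diffusive scales}.\tag{14}$$

We next show that at every scale

$$\rho^{136n}\le e^6\max\{w^{-2L},\,q_1^{\,n}\}.\tag{15}$$

At diffusive scales this follows from (14) and $\rho\le1$.

At a ballistic scale with $w\le16$, the right side of (13) vanishes at $x=w-1$. At $x=(w-1)/2$ it is therefore at least $\delta(w-1)/4$. Hence $1-\rho\ge\delta(w-1)/34\ge L(w-1)/(68n)$, which gives (15).

If $w>16$, put $\theta=w^{-1/4}<1/2$. Since $R(w)=1$, we have $\sum_{2\le k\le L}q_kw^{k-1}\le1-q_1$. It follows that

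$$\rho\le R(\sqrt w)\le q_1+2(1-q_1)\theta^2\le q_1+(1-q_1)\theta .$$

Let $m=\max\{q_1,\theta\}$. If $m\le1/4$, then $\rho^2\le4m^2\le m$. If $m>1/4$, then $\rho^3\le[(1+m)/2]^3\le m$. In either case $\rho^{24n}\le m^{8n}$, and (15) follows because $n\ge L$.

**Forests.** Let $S_j$ be the total size of $j$ independent trees. For $M\ge1$, choose $u$ with $\psi(u)=1/(Mn)$, and take $y$ from (7). Then $u\le1/(L\sqrt M)$ by (6), and $y^{Mn}\le1/2$. Since $\mathbb E[1-y^{S_j}]\le ju$,

$$\Pr(S_j\ge Mn)\le\frac{2j}{L\sqrt M}.\tag{16}$$

Taking instead $u=1/L$ gives $1/y\le1+2/n$. For $j\ge L$ we then have

$$\Pr(S_j\le n/8)\le y^{-n/8}(1-1/L)^j\le e^{-3/4}<1/2.\tag{17}$$

**Upper bound.** By (4) and (1), the trees containing a hub contribute to $p(s)$ at most

$$\sum_{k>L}q_k\Pr(\xi_2+\dots+\xi_s=s-1-k)\le q_L .$$

Let $I_i$ be the indicator that $S>i$ and $\xi_1,\dots,\xi_i\le L$. Put $N=\lceil136n\rceil$. By (10),

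$$Np(3N)\le\sum_{2N<s\le3N}p(s)\le Nq_L+\mathbb EI_{2N}.\tag{18}$$

At a diffusive scale, (16) and (14) give $\mathbb EI_{2N}\le2/L\le K\rho^{136n}/L$.

At a ballistic scale we have $\omega_L>1$. Conditioning on the first $i$ steps and using $\rho\le1-\bar q$, we find

$$\mathbb E[(\omega_L^{Z_{i+1}}-1)I_{i+1}]\le\rho\,\mathbb E[(\omega_L^{Z_i}-1)I_i],\qquad\mathbb E[Z_{i+1}I_{i+1}]\le\mathbb E[Z_iI_i]-\delta\,\mathbb EI_i .$$

The first inequality, together with $Z(\omega_L-1)\le\omega_L^Z-1$, gives $\mathbb E[Z_NI_N]\le\rho^N$. Summing the second over $N\le i<2N$ then gives $\delta N\,\mathbb EI_{2N}\le\rho^N$. Hence $\mathbb EI_{2N}\le2\rho^{136n}/L$.

In both cases, (18) yields

$$p(3N)\le q_L+K\rho^{136n}/(nL).\tag{19}$$

**Lower bound.** Stop the exploration at the first time $\tau$ at which $Z_\tau=0$, $Z_\tau\ge L$, or $\tau=\lceil n\rceil$. A hub forces an immediate stop. Consider the disjoint events

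$$\mathcal A=\{Z_\tau>0,\ \xi_\tau\le L\},\qquad\mathcal B=\{L<\xi_\tau\le2L\}.$$

On either event $1\le Z_\tau\le3L$, and either $Z_\tau\ge L$ or $\tau\ge n$. The unexplored part of the tree is a forest of $Z_\tau$ independent trees. By (16) with $M=576$ and by (17), it follows that $n/8<S\le578n$ with conditional probability at least $1/4$. Using (10),

$$578\,n\,p(\lceil n/8\rceil)\ge\tfrac14\,[\Pr(\mathcal A)+\Pr(\mathcal B)].\tag{20}$$

The process $w^{Z_i}\mathbf 1\{\xi_1,\dots,\xi_i\le L\}$ is a martingale, and $Z_\tau<2L$ on $\mathcal A$. Optional stopping gives $w\le1-\Pr(\mathcal A)+w^{2L}\Pr(\mathcal A)$, so

$$\Pr(\mathcal A)\ge w^{-2L}/(2L).\tag{21}$$

If $w=1$, then $\bar q=\delta=0$, and (21) follows from the martingale $Z_i$ instead.

Next put $\pi=\sum_{L<k\le2L}q_k$, so that $Lq_{2L}\le\pi\le e/n$. Wald's identity gives $\Pr(\mathcal B)=\pi\,\mathbb E\tau$ and $\Pr(\xi_\tau>L)=\bar q\,\mathbb E\tau$. Before time $\tau$, the conditional mean increment of $(1-1/L)^{Z_i}$ is $(1-1/L)^{Z_i-1}/n\le1/n$. Therefore

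$$1-\Pr(\mathcal A)-\bar q\,\mathbb E\tau=\Pr(Z_\tau=0)\le1-1/L+\mathbb E\tau/n .$$

By (12), this implies $1/L\le\Pr(\mathcal A)+(1+e)\mathbb E\tau/n$. Multiplying by $n\pi$,

$$nq_{2L}\le4\,[\Pr(\mathcal A)+\Pr(\mathcal B)].\tag{22}$$

A tree consisting of a single path gives $p(\lceil n/8\rceil)\ge q_0q_1^n\ge q_1^n/(nL)$. Combining this with (15), (20) and (21), we get $p(\lceil n/8\rceil)\ge c\rho^{136n}/(nL)$.

For $L\ge4$, apply (20) and (22) at the scale $L'=\lfloor L/2\rfloor$. Since $n_{L'}\ge n/9$ by (6), and $q_{2L'}\ge q_L$, we get $p(\lceil n/72\rceil)\ge cq_L$.

We now collect the bounds, using (10) and $3N\le409n$. There is an absolute constant $K$ such that, for every law satisfying (1) with $C\le1$ and every $L\ge4$,

$$\boxed{K^{-1}p(\lceil409\,n_L\rceil)\ \le\ q_L+\frac{\rho_L^{\,136\,n_L}}{n_LL}\ \le\ K\,p(\lceil n_L/72\rceil).}\tag{23}$$

By (6), consecutive values of $n_L$ differ by a factor of at most $(1+1/L)^2$, and $n_4\le16/q_0$. So (23) covers every size beyond a constant multiple of $1/q_0$. In the supercritical phase it holds for $\hat p$, and (5) supplies the exponential factor $y_*^{-s}$ exactly.

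### D. Crossover behavior of the scale-free tree

For the law (2) with $C>1$, monotonicity also yields sharp asymptotics. Define $u=u_s$ and $z$ by

$$s\,\hat\psi(u_s)=1,\qquad z=\epsilon_*/u_s,\qquad\epsilon_*=1-\omega_* .$$

Since $\hat q_0\ge q_0$, Eq. (6) gives $u\le(sq_0)^{-1/2}$ and $s\ge1/u$. Let $\Psi$ be determined by

$$\Psi''(v)\propto(v+z)^{\min(\gamma,3)-3},\qquad\Psi(0)=\Psi'(0)=0,\qquad\Psi(1)=1,\tag{24}$$

and put

$$F_\gamma(z)=\frac1{2\pi}\int_{-\infty}^{\infty}e^{\Psi(i\theta)}\,d\theta .\tag{25}$$

For $\gamma\ge3$ we simply have $\Psi(v)=v^2$ and $F_\gamma=1/(2\sqrt\pi)$.

The function $\Psi$ is the Laplace exponent of a centered Lévy process without negative jumps. For $\gamma<3$ this is a tempered stable process, with jump density proportional to $k^{-\gamma}e^{-zk}$. Its density $f_x$ at time $x>0$ is jointly continuous.

The downward passage times of such a process form a subordinator with exponent $\Psi^{-1}$, and the passage time to $-b$ has density $(b/x)f_x(-b)$ [20]. Letting $b\to0$ shows that this subordinator has Lévy density $\nu(x)=f_x(0)/x$. Thus $\nu(1)=F_\gamma(z)$ and

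$$\int_0^\infty x^2\nu(x)e^{-\lambda x}dx=\frac{\Psi''(v)}{\Psi'(v)^3},\qquad v=\Psi^{-1}(\lambda).\tag{26}$$

We will show that $s\hat p(s)/u\sim\nu(1)$ along every parameter sequence with $sq_0\to\infty$ and $\gamma$ in a compact subset of $(1,\infty)$. Passing to a subsequence, we may assume that $\gamma\to\gamma_0$, that $z\to z_0\in[0,\infty]$, and that $\epsilon_*$ converges.

**Comparison of the exponents.** Put $\Theta(v)=s\hat\psi(uv)$. It has the same normalization as $\Psi$, and

$$\Theta''(v)\propto\mathrm{Li}_\gamma''(1-\epsilon_*-\omega_*uv),\qquad\mathrm{Li}_\gamma(\omega)=\sum_{k\ge1}k^{-\gamma}\omega^k .$$

Comparing the sum with an integral gives, locally uniformly in $1<\gamma<3$,

$$\mathrm{Li}_\gamma''(1-x)\sim\Gamma(3-\gamma)\,x^{\gamma-3}\qquad(x\to0).\tag{27}$$

We claim that, locally uniformly in $v>0$,

$$\Theta\sim\Psi,\qquad\Theta'\sim\Psi',\qquad\Theta''\sim\Psi''.\tag{28}$$

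There are three cases.

(i) If $\lim\epsilon_*>0$, then $z\to\infty$, and both second derivatives tend to $2$ uniformly on bounded intervals.

(ii) If $\epsilon_*\to0$ and $\gamma_0<3$, then (27) shows that $\Theta''/\Psi''$ is asymptotically constant, uniformly on bounded intervals. Integrating twice and using the normalization gives (28).

(iii) Suppose $\epsilon_*\to0$ and $\gamma_0\ge3$. For $x<x'$, the ratio $\mathrm{Li}_\gamma''(1-x)/\mathrm{Li}_\gamma''(1-x')$ is the mean of an increasing function of $k$ under weights proportional to $k(k-1)k^{-\gamma}(1-x')^k$. It therefore decreases with $\gamma$. Comparison with (27) at $\gamma=3-\eta$, for any $0<\eta<1$, gives
$$1\le\Theta''(v)/\Theta''(v')\le(1+o(1))(v'/v)^\eta$$
uniformly for bounded $0<v<v'$. By dominated convergence, $\Theta\to v^2$ together with two derivatives. The same holds for $\Psi$.

**Limits of $\Psi$.** Call $z_0=0$, $\gamma_0\le2$ the *hub limit*. Outside this limit, $\Psi$ converges with two derivatives to a function $\Psi_0$ of the form (24). Here $\Psi_0=v^2$ if $z_0=\infty$, and $\Psi_0$ is a pure power if $z_0=0$.

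In the hub limit the normalizing integral in (24) diverges. Then $\Psi''(1)\to0$, $\Psi(v)\to v$, $\Psi'(v)\to1$, and $\Psi''(v)/\Psi''(1)\to v^{\gamma_0-3}$.

In all cases, (26) divided by $\Psi''(1)$ converges to $\int_0^\infty x^2\nu_0(x)e^{-\lambda x}dx$ for a continuous function $\nu_0$. In the hub limit, $\nu_0(x)=x^{-\gamma_0}/\Gamma(3-\gamma_0)$. Otherwise $\nu_0$ is the Lévy density associated with $\Psi_0$, divided by $\Psi_0''(1)$.

**Transform of the size distribution.** Differentiating (3) for the tilted law gives

$$\hat{\mathcal P}'=\frac{\hat{\mathcal Q}}{1-y\hat{\mathcal Q}'},\qquad\hat{\mathcal P}''=\frac{\hat{\mathcal P}'^{\,2}}{\hat{\mathcal Q}}\,\bigl(2\hat{\mathcal Q}'+y\hat{\mathcal Q}''\hat{\mathcal P}'\bigr).$$

Take $y=e^{-\lambda/s}$ and write $\hat{\mathcal P}(y)=1-uv$. By (7) and (28), $v-\Psi^{-1}(\lambda)\to0$. Moreover,

$$1-y\hat{\mathcal Q}'=1-y+y\,\Theta'(v)/(su),\qquad\hat{\mathcal Q}''=\Theta''(v)/(su^2).$$

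Hence $\hat{\mathcal P}'\sim su/\Theta'(v)$.

The term $2\hat{\mathcal Q}'$ is negligible. Outside the hub limit, $\hat{\mathcal Q}'\le1$ while $\hat{\mathcal Q}''\hat{\mathcal P}'\sim\Theta''/(u\Theta')\to\infty$. In the hub limit, $\hat{\mathcal P}'\ge\hat{\mathcal Q}\to1$ and $\hat{\mathcal Q}''/\hat{\mathcal Q}'\to\infty$. The last statement holds because $\mathrm{Li}_\gamma''/\mathrm{Li}_\gamma'$ decreases with $\gamma$, as in (iii), and diverges at argument $1$ for $\gamma=5/2$.

Consequently $\hat{\mathcal P}''\sim s^2u\,\Theta''/\Theta'^3$, and for every $\lambda>0$,

$$\frac1{s^2u\Psi''(1)}\sum_kk(k-1)\hat p(k)e^{-\lambda k/s}\longrightarrow\int_0^\infty x^2\nu_0(x)e^{-\lambda x}dx .\tag{29}$$

**Inversion.** By the continuity theorem for Laplace transforms of measures [21], the measures in (29) converge on every bounded interval of $k/s$. By (10), the value $\hat p(\lceil sx\rceil)$ lies between the weighted averages of $\hat p$ over short intervals to its right and to its left. Shrinking these intervals gives

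$$\frac{s\,\hat p(\lceil sx\rceil)}{u\Psi''(1)}\to\nu_0(x)\qquad(x>0).$$

Apply this first with $\gamma$ fixed, $\epsilon_*\to0$ and $z$ tending to any prescribed positive value. It shows that each density $\nu$ in (26) is nonincreasing. The same inversion argument therefore applies to $\nu$ along our original sequence, and gives $\nu(1)/\Psi''(1)\to\nu_0(1)$.

Finally, $\nu_0(1)>0$. In the hub limit this is explicit. Otherwise $\nu_0(1)=0$ would force the nonincreasing function $\nu_0$ to have bounded support. Then $(\Psi_0^{-1})''$ would be bounded near zero, contradicting $\Psi_0'(0)=0$.

Dividing the two limits, we obtain

$$\boxed{p(s)\sim\omega_*\,y_*^{-s}\,\frac{u_s}{s}\,F_\gamma\!\left(\frac{1-\omega_*}{u_s}\right)\qquad(sq_0\to\infty),}\tag{30}$$

uniformly over all supercritical amplitudes $a$ and over $\gamma$ in any compact subset of $(1,\infty)$.

Three limits of this formula are worth recording. With $A=a\Gamma(1-\gamma)$ and $\hat\sigma^2=\hat{\mathcal Q}''(1)$,

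$$\hat p(s)\sim\begin{cases}(2\pi\hat\sigma^2s^3)^{-1/2},&z\to\infty,\\[1mm]\dfrac{A^{-1/(\gamma-1)}}{|\Gamma(-1/(\gamma-1))|}\,s^{-\gamma/(\gamma-1)},&z\to0,\quad2<\gamma_0<3,\\[3mm]a\,u_s^{\gamma},&z\to0,\quad\gamma_0\le2.\end{cases}\tag{31}$$

The first two are the regimes of Ref. [3], now with their amplitudes. In the third, which includes joint limits with $\gamma\downarrow2$, the value of $F_\gamma$ tends to zero. The distribution is then given by the hub term of (23), rather than by the estimate $u_s/s$ that one would read off from the size of $1-\hat{\mathcal P}$.

## III. Lifetime distribution

We now drop (1) and assume only $q_0,q_1>0$. The mean may be infinite. Let $r(t)$ be the probability that the tree has at most $t$ generations. Then $r(0)=0$ and $r(t+1)=\mathcal Q(r(t))$, and the lifetime distribution is

$$\ell(t)=d(r(t)),\qquad d(x)=\mathcal Q(x)-x .$$

The sequence $r(t)$ increases to the extinction probability $r_\infty$. On $[0,r_\infty)$ the convex function $d$ is positive, and it vanishes at $r_\infty$. Hence $q_1\le\mathcal Q'<1$ on this interval.

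Reference [3] approximates the recursion by $dr/dt=d(r)$. We instead use a corrected time variable, which is exact for linear $\mathcal Q$ and plays the role of an Abel function [22]:

$$T(x)=\int_0^x\frac{h(\mathcal Q'(x'))}{d(x')}\,dx',\qquad h(b)=\frac{1-b}{\ln(1/b)}=\int_0^1b^\theta d\theta .\tag{32}$$

The function $h$ is increasing and at most one on $(0,1)$. Put $b_t=\mathcal Q'(r(t))$ and $h_t=h(b_t)$. For $0\le\theta\le1$, convexity gives

$$1-(1-b_t)\theta\le\frac{d(r(t)+\theta\ell(t))}{\ell(t)}\le1-(1-b_{t+1})\theta .$$

Since $\int_0^1[1-(1-b)\theta]^{-1}d\theta=1/h(b)$, it follows that

$$h_t/h_{t+1}\le T(r(t+1))-T(r(t))\le h_{t+1}/h_t .\tag{33}$$

The errors add up to at most

$$\sum_{j<t}\Bigl(\frac{h_{j+1}}{h_j}-1\Bigr)\le\frac{h_t}{h_0}-1\le D,\qquad D=\frac{\ln(1/q_1)}{1-q_1}-1 .$$

Thus $|T(r(t))-t|\le D$ for all $t$.

Define $\Lambda(t)=d(T^{-1}(t))$. By (32), $(\ln\Lambda)'=\ln\mathcal Q'(T^{-1}(t))<0$. For every branching probability with $q_0q_1>0$ and every $t\ge D$, we obtain

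$$\boxed{\Lambda(t+D)\le\ell(t)\le\Lambda(t-D),\qquad\Bigl|\ln\frac{\ell(t)}{\Lambda(t)}\Bigr|\le D\ln\frac1{\mathcal Q'(T^{-1}(t-D))}.}\tag{34}$$

The last expression never exceeds $D\ln(1/q_1)$. For $q_1$ bounded below, it tends to zero whenever the slope $\mathcal Q'$ at that time tends to one.

We apply this to the law (2) with fixed $\gamma>2$, as $\Delta=C-1\downarrow0$ and $t\to\infty$ in any manner. Write $\psi(u)=u[\phi(u)-\Delta]$. The function $\phi$ is increasing and concave, and $\phi/C$ does not depend on $C$. As $u\to0$,

$$\phi(u)\sim\begin{cases}Au^{\gamma-2},&2<\gamma<3,\\ \tfrac a2\,u\ln(1/u),&\gamma=3,\\ \tfrac12\mathcal Q''(1)\,u,&\gamma>3.\end{cases}$$

By concavity, $u\phi'(u)/\phi(u)\to\beta=\min(\gamma-2,1)$. The survival probability $u_\infty=1-r_\infty$ solves $\phi(u_\infty)=\Delta$, so $\psi'(u_\infty)\sim\beta\Delta$. We define

$$t_c=1/\ln[1/\mathcal Q'(r_\infty)]\sim1/(\beta\Delta).$$

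Let $u(t)=1-T^{-1}(t)$. For each fixed $v_0>0$, the range $1-x'>v_0$ contributes $O(1)$ to (32). Hence $u(t)\to0$, and (34) gives $\ell(t)\sim\Lambda(t)$. In the remaining range $h$ is close to $1$. Changing the integration variable to $\phi$ gives

$$t\sim\frac1\beta\int_{\phi(u(t))}^\infty\frac{d\phi}{\phi(\phi-\Delta)}=\frac1{\beta\Delta}\ln\frac{\phi(u(t))}{\phi(u(t))-\Delta}.$$

For $t\le t_0=Mt_c$ with $M$ fixed, it follows that

$$\phi(u(t))\sim\frac{\Delta}{1-e^{-t/t_c}},\qquad\phi(u(t))-\Delta\sim\frac{\Delta}{e^{t/t_c}-1}.\tag{35}$$

For $t>t_0$ we use

$$\ln\frac{\Lambda(t_0)e^{t_0/t_c}}{\Lambda(t)e^{t/t_c}}=\int_{t_0}^t\ln\frac{1-\psi'(u_\infty)}{1-\psi'(u(t'))}\,dt' .$$

By concavity of $\psi'$, the integrand lies between $0$ and $2\psi''(u_\infty)(u-u_\infty)$. By convexity of $\psi$, we have $dt'\le|du|/[\psi'(u_\infty)(u-u_\infty)]$. Concavity also gives $u_\infty\psi''(u_\infty)\le\psi'(u_\infty)+\Delta$. The integral is therefore at most

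$$2\Bigl(1+\frac1\beta+o(1)\Bigr)\Bigl(\frac{u(t_0)}{u_\infty}-1\Bigr).$$

By (35), $u(t_0)/u_\infty\to(1-e^{-M})^{-1/\beta}$, so this bound is arbitrarily small for large $M$. Since $\Lambda=u[\phi(u)-\Delta]$, we conclude that

$$\boxed{\ell(t)\sim\frac{\Delta}{e^{t/t_c}-1}\;\phi^{-1}\!\left(\frac{\Delta}{1-e^{-t/t_c}}\right)}\tag{36}$$

with no restriction on $t/t_c$. For $2<\gamma<3$ this reads

$$\ell(t)\sim\Delta\,(\Delta/A)^{1/(\gamma-2)}\,e^{-t/t_c}\,(1-e^{-t/t_c})^{-(\gamma-1)/(\gamma-2)}.$$

This is the shape that solves the continuous-time equation $\dot u=\Delta u-Au^{\gamma-1}$. Equation (36) shows that it is asymptotically exact for the discrete tree, including arbitrarily late times, provided $t_c$ is given its exact value.

## IV. Conclusions and Discussion

The principal results for the size are Eqs. (10), (23) and (30). For every nonincreasing branching probability, the size distribution of finite supercritical trees is an exact exponential times a nonincreasing function. That function is determined, up to absolute constants and dilation, by one hub term and one hub-free term. For the scale-free tree, a single asymptotically exact formula connects the mean-field, stable and hub-dominated regimes, uniformly through $\gamma=2$ and $\gamma=3$. Equation (34) determines the lifetime distribution without moment or tail assumptions, and Eq. (36) is its scale-free crossover form. Together these results prove the scaling relations of Ref. [3] and supply their amplitudes and crossover functions.

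Two limitations remain. Equation (23) is an order estimate, and its constants have not been optimized. Some assumption such as (1) is also necessary for pointwise size bounds: a tree whose nodes have zero or two offspring never has even size.

## References

[1] K.-I. Goh, D.-S. Lee, B. Kahng, and D. Kim, Phys. Rev. Lett. **91**, 148701 (2003).

[2] A. Saichev, A. Helmstetter, and D. Sornette, Pure Appl. Geophys. **162**, 1113 (2005).

[3] D.-S. Lee, J. S. Kim, B. Kahng, and D. Kim, arXiv:cond-mat/0702006.

[4] I. Kortchemski and C. Marzouk, arXiv:2101.01682.

[5] R. Doney, arXiv:1006.5316.

[6] D. Denisov, A. B. Dieker, and V. Shneer, Ann. Probab. **36**, 1946 (2008).

[7] I. Kortchemski and L. Richier, Ann. Appl. Probab. **29**, 1837 (2019).

[8] H. Wu and W. Xu, arXiv:2611.03385.

[9] Ł. Leżaj, arXiv:2006.16398.

[10] R. S. Slack, Z. Wahrsch. Verw. Gebiete **9**, 139 (1968).

[11] K. S. Fahady, M. P. Quine, and D. Vere-Jones, Adv. Appl. Probab. **3**, 282 (1971).

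[12] A. Agresti, Adv. Appl. Probab. **6**, 322 (1974).

[13] G. Kersting, arXiv:1703.01960.

[14] J. Keilson, J. Appl. Probab. **15**, 162 (1978).

[15] J. G. Shanthikumar, Ann. Probab. **16**, 397 (1988).

[16] D. Kh. Fuk and S. V. Nagaev, Theory Probab. Appl. **16**, 643 (1971).

[17] P. Hitczenko and S. Montgomery-Smith, Ann. Probab. **29**, 447 (2001).

[18] R. Otter, Ann. Math. Statist. **20**, 206 (1949); M. Dwass, J. Appl. Probab. **6**, 682 (1969).

[19] D. P. Kennedy, J. Appl. Probab. **12**, 800 (1975).

[20] J. Bertoin, *Lévy Processes* (Cambridge University Press, 1996), Chap. VII.

[21] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971), Sec. XIII.1.

[22] G. Szekeres, Acta Math. **100**, 203 (1958).
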